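\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mapsonto}{\twoheadrightarrow}
\newcommand{\ent}[2]{{}^{#1}\!#2}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Trd}{Trd}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Quotients of cocommutative Hopf algebras]{Every central simple algebra is a quotient of a finite dimensional cocommutative Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every central simple algebra over a field $k$ is itself a quotient of a finite dimensional cocommutative Hopf algebra over $k$, which is semisimple if the characteristic is zero. This removes the passage to a Brauer equivalent algebra from a theorem of Meir. In characteristic $p$ we show that every Brauer class comes from a cosemisimple Hopf algebra, and that a class comes from a semisimple and cosemisimple Hopf algebra if and only if its order is prime to $p$. Some classes come from no semisimple Hopf algebra at all. We also determine all the quotients of finite dimensional cocommutative Hopf algebras, and of forms of group algebras.
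\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Fix a field $k$ of characteristic $p\geq 0$. All algebras and Hopf algebras in this paper are finite dimensional, a quotient always means a quotient algebra, and the condition $p\nmid m$ is empty when $p=0$.

Aljadeff, Cuadra, Gelaki and Meir \cite{HS} introduced the Hopf Schur group of $k$, which consists of the classes in $\Br(k)$ represented by quotients of Hopf algebras. They proved that tensor products of cyclic algebras are such quotients, and asked whether all Brauer classes are obtained. They also remarked that they knew of no central simple algebra which fails to be a quotient of a semisimple Hopf algebra. Meir \cite{M} answered the question about classes: every central simple algebra $A$ is Brauer equivalent to a quotient of a Hopf algebra, and of a semisimple one if $A$ has a Galois splitting field of degree prime to $p$. (We quote \cite{HS} and \cite{M} in their arXiv versions.) A related statement for skew group algebras is due to Taylor \cite[Theorem 16.1]{T}.

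Meir's theorem is the strongest result on this problem of which we are aware. Its proof replaces $A$ by a crossed product, whose degree is in general much larger than that of $A$. It therefore does not decide whether a given division algebra, for example a noncrossed product, is a quotient of a Hopf algebra. Nor does it decide whether any restriction on the characteristic is needed for semisimplicity. Our main result settles the first point.

\begin{theorem}\label{mainth}
Every central simple $k$-algebra $A$ is a quotient of a cocommutative Hopf algebra $H$ over $k$. If $A$ has degree $n$, and if $m\geq 2$ is a multiple of the exponent of $A$ with $p\nmid m$, then $H$ can be taken to be a form of the group algebra of the wreath product $\Z_m\wr S_n$. In particular, in characteristic zero $A$ is a Wedderburn component of a semisimple cocommutative Hopf algebra of dimension $m^n n!$.
\end{theorem}

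Here $\Z_m=\Z/m\Z$. One may always take $m=n$ when $n\geq 2$ and $p\nmid n$, so the forms of a single group algebra account for all algebras of degree $n$. Our second result concerns semisimplicity. We write $S$ for the antipode.

\begin{theorem}\label{ssth}
Let $A$ be a central simple $k$-algebra of exponent $m$ and index $d$.
\begin{enumerate}
\item[(a)] If $p\nmid m$, then $A$ is Brauer equivalent to a quotient of a semisimple, cosemisimple and cocommutative Hopf algebra of dimension $m^{2d-1}$. This Hopf algebra is a form of the group algebra of a nilpotent group of class at most two.
\item[(b)] Conversely, let $p>0$ and suppose that $A$ is Brauer equivalent to a quotient of a semisimple Hopf algebra $H$. Then the $p$-primary part of $[A]$ is split by a cyclotomic extension of $k$. Moreover, $p\nmid m$ if $H$ is cosemisimple, or if $S^4=\id$, or if $k$ contains $\overline{\F}_p$.
\item[(c)] For any $p$ and $m$, the algebra $A$ is Brauer equivalent to a quotient of a cosemisimple Hopf algebra.
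\end{enumerate}
\end{theorem}

Thus, over any field, the semisimple and cosemisimple Hopf algebras give exactly the prime-to-$p$ part of $\Br(k)$. The two theorems also answer the remark from \cite{HS}. In characteristic zero every central simple algebra is a quotient of a semisimple Hopf algebra, and in each positive characteristic there are counterexamples, even up to Brauer equivalence (Remark \ref{example}). In terms of representations we get:

\begin{corollary}
Let $D$ be a central division algebra of degree $n$ over $k$. There is a cocommutative Hopf algebra $H$, semisimple if $p=0$, with a simple module $V$ such that $\End_H(V)\cong D$ and $\dim_DV=1$. If $p>0$ and $k\supseteq\overline{\F}_p$, then $D$ is the endomorphism ring of a simple module over some semisimple Hopf algebra if and only if $p\nmid n$.
\end{corollary}

\begin{proof}
For the first claim choose $H\mapsonto D^{op}$ by Theorem \ref{mainth} and take $V=D^{op}$. For the second, an algebra has a simple module with endomorphism ring $D$ exactly when some $M_r(D^{op})$ is among its quotients. The exponent and the degree of $D$ have the same prime divisors, so Theorem \ref{ssth} applies.
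\end{proof}

Since Theorem \ref{mainth} is about the algebras themselves, it leads to a classification in which $A$ need not be central or simple. It was shown in \cite{M} that separable field extensions are quotients of Hopf algebras. We shall prove:

\begin{theorem}\label{allth}
Let $A$ be any finite dimensional $k$-algebra.
\begin{enumerate}
\item[(a)] If $p=0$, then $A$ is a quotient of a cocommutative Hopf algebra if and only if $A$ is semisimple.
\item[(b)] If $p>0$, then $A$ is always a quotient of a cocommutative Hopf algebra. It is a quotient of a form of a group algebra if and only if each simple quotient of $A$ has center separable over $k$ and has exponent prime to $p$ over its center.
\end{enumerate}
\end{theorem}

Two questions in characteristic $p>0$ are not settled here. First, we do not prove that $p\nmid m$ in Theorem \ref{ssth}(b) without one of the three extra hypotheses. An exception would contradict Kaplansky's fifth conjecture, that $S^2=\id$ for every semisimple Hopf algebra (see \cite{EG}). Second, if $A$ has degree $n>p$ and $p\nmid n$, we do not know whether $A$ itself is always a quotient of a semisimple Hopf algebra.

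The idea of the proof is to look for a finite group which spans $A$ over a separable closure of $k$ and is preserved by the Galois group. Section \ref{descent} explains how such a group yields a Hopf algebra. In Section \ref{matrix} we find one by making the Galois action on matrices monomial. That step combines Meir's passage to cocycles with values in roots of unity with Hilbert's Theorem 90. It is an explicit case, for $PGL_n$, of the reduction of structure to finite subgroups due to Chernousov, Gille and Reichstein \cite{CGR}. Sections \ref{heis} and \ref{semidirect} contain the constructions for parts (a) and (c) of Theorem \ref{ssth}, and Section \ref{obstruction} contains the negative results. The theorems are deduced in Section \ref{main}.

\section{Galois descent for group algebras}\label{descent}

Let $k_s$ be a separable closure of $k$ and let $G=\Gal(k_s/k)$. For a $k$-space $V$ we put $V_s=k_s\otimes_kV$, with $G$ acting on the first factor. All actions and cochains of $G$ are continuous. We write $\mu_m$ for the group of $m$-th roots of unity in $k_s$, and we fix a prime $\ell\neq p$. Our general references are \cite{GS} for descent and Brauer groups, and \cite{Mo} for Hopf algebras.

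By Galois descent, $V\mapsto V_s$ is an equivalence between $k$-spaces and $k_s$-spaces with a semilinear action of $G$. It respects tensor products, and its inverse is given by taking invariants. Hence, if $G$ acts semilinearly on a Hopf algebra $X$ over $k_s$ and respects the structure maps, then $X^G$ is a Hopf algebra over $k$. Furthermore, an equivariant surjection of algebras $X\mapsonto A_s$ restricts to a surjection $X^G\mapsonto A$. We recall also that a $k$-algebra $A$ is semisimple if and only if $A_s$ is.

A Hopf algebra $H$ over $k$ is a \emph{form} of the group algebra $k\Gamma$ if $H_s\cong k_s\Gamma$ as Hopf algebras. Such a form is cocommutative and cosemisimple. By Maschke's Theorem it is semisimple exactly when $p\nmid|\Gamma|$.

\begin{definition}
A \emph{frame} of a $k$-algebra $A$ is a finite subgroup $\Gamma\subseteq A_s^\times$ which is stable under $G$ and spans $A_s$ over $k_s$.
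\end{definition}

\begin{lemma}\label{frame}
If $\Gamma$ is a frame of $A$, then $A$ is a quotient of a form of $k\Gamma$. Conversely, every quotient of a form of a group algebra has a frame.
\end{lemma}

\begin{proof}
The group $G$ acts on a frame $\Gamma$ by group automorphisms. The semilinear action $\sigma(\sum a_g g)=\sum\sigma(a_g)\sigma(g)$ on the abstract group algebra $k_s\Gamma$ therefore respects the Hopf structure. The natural map $k_s\Gamma\to A_s$ is equivariant and onto, so $(k_s\Gamma)^G\mapsonto A$. Conversely, if $H$ is a form of a group algebra, the grouplike elements of $H_s$ are a frame of $H$, and their image is a frame of any quotient.
\end{proof}

The next two lemmas reduce the construction of frames to the central simple case.

\begin{lemma}\label{product}
For $i=1,\ldots,r$, let $Z_i\subseteq k_s$ be a finite extension of $k$, and let $B_i$ be a $Z_i$-algebra which has a frame over $Z_i$. Then the $k$-algebra $B=\prod_iB_i$ has a frame.
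\end{lemma}

\begin{proof}
We have $B_s=\prod_{i,\tau}k_s\otimes_{Z_i,\tau}B_i$, where $\tau$ runs over the $k$-embeddings $Z_i\to k_s$. An element $\sigma\in G$ carries the factor $(i,\tau)$ onto the factor $(i,\sigma\tau)$. Let $\Gamma_i\subseteq k_s\otimes_{Z_i}B_i$ be a frame over $Z_i$. Replacing $\Gamma_i$ by $\mu_\ell\Gamma_i$, we may assume that it contains a scalar $\zeta\neq1$. Put $\Gamma_{i,\tau}=\sigma(\Gamma_i)$, where $\sigma\in G$ extends $\tau$. This does not depend on $\sigma$, because $\Gal(k_s/Z_i)$ stabilizes $\Gamma_i$.

The group $\prod_{i,\tau}\Gamma_{i,\tau}$ is finite and $G$-stable. For $g\in\Gamma_{i,\tau}$, the element with $(\zeta-1)g$ in position $(i,\tau)$ and zero elsewhere is a difference of two elements of this group. So the group spans $B_s$.
\end{proof}

\begin{lemma}\label{radical}
Let $p>0$, and let $A$ be a $k$-algebra with radical $J$. If $A/J$ is separable and has a frame, then $A$ has a frame.
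\end{lemma}

\begin{proof}
By Wedderburn's Principal Theorem, $A=B\oplus J$ for a subalgebra $B\cong A/J$. Let $\Gamma$ be a frame of $B$, let $x_1,\ldots,x_r$ be a $k$-basis of $J$, and let $R\subseteq A_s$ be the subring generated by $\Gamma$ and the $x_i$. If $J^N=0$, then $R$ is spanned over $\F_p$ by the products $g_0x_{i_1}g_1\cdots x_{i_t}g_t$ with $g_j\in\Gamma$ and $0\leq t<N$. So $R$ is finite, and it is clearly $G$-stable. The group $R^\times$ contains $\Gamma$ and all the $1+x_i$, and is therefore a frame.
\end{proof}

\section{Semilinear actions on matrix algebras}\label{matrix}

Let $A$ be a central simple $k$-algebra of degree $n$. A system of matrix units of $A_s$ identifies $A_s$ with $M_n(k_s)$. We then have two actions of $G$. We write $\sigma(x)$ for the one whose invariants are $A$, and $\ent{\sigma}{x}$ for the action on the entries of the matrix $x$. By the Skolem--Noether Theorem there are $v_\sigma\in GL_n(k_s)$ such that
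\begin{equation}\label{factor}
\sigma(x)=v_\sigma\,\ent{\sigma}{x}\,v_\sigma^{-1},
\qquad
c(\sigma,\tau):=v_\sigma\,\ent{\sigma}{v_\tau}\,v_{\sigma\tau}^{-1}\in k_s^\times .
\end{equation}
The map which sends $[A]$ to the class of the factor set $c$ is an isomorphism $\Br(k)\to H^2(G,k_s^\times)$; see \cite[Section 4.4]{GS}.

For $p\nmid m$, let $W\subseteq GL_n(k_s)$ be the group of monomial matrices whose nonzero entries lie in $\mu_m$. Thus $W=\mu_m^n\rtimes S_n\cong\Z_m\wr S_n$.

\begin{lemma}\label{monomial}
Suppose that $m[A]=0$ and $p\nmid m$. Then for a suitable system of matrix units, all the $v_\sigma$ in \eqref{factor} can be chosen in $W$.
\end{lemma}

\begin{proof}
Write $A=M_r(D)$ with $D$ a division algebra, and let $E\subseteq A$ be the algebra of diagonal matrices over a separable maximal subfield of $D$. Then $E_s\cong k_s^n$. The primitive idempotents $e_1,\ldots,e_n$ of $E_s$ have rank one and are permuted by $G$, say $\sigma(e_i)=e_{\sigma i}$. Choose matrix units $f_{ij}$ with $f_{ii}=e_i$. The systems of matrix units $\sigma(f_{ij})$ and $f_{\sigma i,\sigma j}$ have the same diagonal members, so
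$$\sigma(f_{ij})=t_\sigma f_{\sigma i,\sigma j}t_\sigma^{-1}$$
for a cochain $t:G\to E_s^\times$. With respect to the $f_{ij}$ we may thus take $v_\sigma=t_\sigma P_\sigma$, where $P_\sigma$ is the matrix of the permutation $i\mapsto\sigma i$. We have $P_\sigma P_\tau=P_{\sigma\tau}$, and $\sigma(y)=P_\sigma\,\ent{\sigma}{y}\,P_\sigma^{-1}$ for $y\in E_s$. Hence the factor set is
$$c(\sigma,\tau)=t_\sigma\,\sigma(t_\tau)\,t_{\sigma\tau}^{-1}.$$

Since $m[A]=0$, there is a cochain $a:G\to k_s^\times$ with $c(\sigma,\tau)^m=a_\sigma\sigma(a_\tau)a_{\sigma\tau}^{-1}$. Since $p\nmid m$, there is a cochain $b:G\to k_s^\times$ with $b_\sigma^m=a_\sigma$. After replacing $t_\sigma$ by $t_\sigma/b_\sigma$ we have $c^m=1$. This says that $\sigma\mapsto t_\sigma^m$ is a one cocycle with values in $E_s^\times$. Now $H^1(G,E_s^\times)=1$ by Shapiro's Lemma and Hilbert's Theorem 90, and every element of $E_s^\times$ is an $m$-th power. So there is $y\in E_s^\times$ with $t_\sigma^m=\sigma(y^m)y^{-m}$ for all $\sigma$.

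Put $e_{ij}=y^{-1}f_{ij}y$ and $z_\sigma=t_\sigma\, y\,\sigma(y)^{-1}\in E_s^\times$. Then
$$\sigma(e_{ij})=z_\sigma e_{\sigma i,\sigma j}z_\sigma^{-1}
\qquad\text{and}\qquad z_\sigma^m=1.$$
With respect to the matrix units $e_{ij}$, the element $z_\sigma$ is a diagonal matrix with entries in $\mu_m$, and we may take $v_\sigma=z_\sigma P_\sigma\in W$.
\end{proof}

\begin{corollary}\label{wreath}
If $m[A]=0$, $m\geq2$ and $p\nmid m$, then $A$ has a frame isomorphic to $\Z_m\wr S_n$.
\end{corollary}

\begin{proof}
Use the matrix units of Lemma \ref{monomial}. The group $W$ is stable under the action on entries and under conjugation by $v_\sigma\in W$. So $\sigma(W)=W$ by \eqref{factor}. As $m\geq2$, the subgroup $\mu_m^n$ spans the diagonal matrices. Their products with permutation matrices span $M_n(k_s)$.
\end{proof}

\begin{remark}
The resulting Hopf algebra is semisimple not only for $p=0$, but also for $p>n$. If $E$ is chosen to be a field, the proof allows us to replace $S_n$ by the transitive subgroup $\{P_\sigma\}$. In particular, every crossed product of degree prime to $p$ is itself a quotient of a semisimple cocommutative Hopf algebra.
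\end{remark}

\section{A Heisenberg group}\label{heis}

The order of $W$ is divisible by $n!$, which destroys semisimplicity in small characteristic. We now carry the cochain $v_\sigma$ over to a representation in which $W$ normalizes a Heisenberg group, and use that group as the frame. Heisenberg groups are a known source of Brauer classes; see \cite{C} for their use in the period-index problem.

\begin{lemma}\label{heisenberg}
Let $A$ be central simple of degree $n$, with $m[A]=0$, $m\geq2$ and $p\nmid m$. Then $A$ is Brauer equivalent to an algebra $B$ of degree $m^{n-1}$ which has a frame of order $m^{2n-1}$, nilpotent of class at most two.
\end{lemma}

\begin{proof}
Choose $v_\sigma\in W$ as in Lemma \ref{monomial}. The values of the factor set $c$ are scalar matrices in $W$, so they lie in $\mu_m$. For $j=0,1$ let
$$Y_j=\{a\in\Z_m^n : a_1+\cdots+a_n=j\},$$
and let $U$ be the $k_s$-space with basis $\{u_a\}_{a\in Y_1}$. We regard $\End(U)$ as a matrix algebra by means of this basis. For $z\in\mu_m^n$ write $z^a=\prod_iz_i^{a_i}$. The formulas
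$$\rho(z)u_a=z^au_a,\qquad \rho(P)u_a=u_{Pa},$$
where $P$ is a permutation matrix, define a representation $\rho$ of $W$ on $U$. It satisfies $\rho(\ent{\sigma}{w})=\ent{\sigma}{\rho(w)}$. Since the coordinates of $a\in Y_1$ add up to $1$, it sends the scalar matrix $\zeta\in\mu_m$ to the scalar $\zeta$. Consequently
$$\rho(v_\sigma)\,\ent{\sigma}{\rho(v_\tau)}\,\rho(v_{\sigma\tau})^{-1}=c(\sigma,\tau).$$
It follows that $\sigma\star x=\rho(v_\sigma)\,\ent{\sigma}{x}\,\rho(v_\sigma)^{-1}$ is a semilinear action of $G$ on the algebra $\End(U)$. Its algebra of invariants $B$ is central simple of degree $|Y_1|=m^{n-1}$. It has the same factor set as $A$, so $[B]=[A]$.

For $b\in Y_0$ define $T_b\in GL(U)$ by $T_bu_a=u_{a+b}$, and put
$$\Gamma=\{\rho(z)T_b : z\in\mu_m^n,\ b\in Y_0\}.$$
We have $\rho(z)T_b=z^bT_b\rho(z)$, and the scalar $z^b$ lies in $\rho(\mu_m^n)$. So $\Gamma$ is a group whose commutators are scalars. The standard basis vectors of $\Z_m^n$ belong to $Y_1$, so $\rho$ is injective on $\mu_m^n$, and $|\Gamma|=m^n\cdot m^{n-1}$.

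The group $\Gamma$ is stable under the action on entries. It is normalized by $\rho(W)$, because $\rho(P)T_b\rho(P)^{-1}=T_{Pb}$. Thus it is stable under $\star$. Finally, the characters $z\mapsto z^a$ for $a\in Y_1$ are distinct, so $\rho(\mu_m^n)$ spans the diagonal matrices of $\End(U)$. The $T_b$ permute the basis of $U$ transitively, so $\Gamma$ spans $\End(U)=B_s$.
\end{proof}

\section{A twisted semidirect product}\label{semidirect}

We shall see in Lemma \ref{noframe} that algebras of exponent divisible by $p$ have no frames. To reach them with cosemisimple Hopf algebras we use direct sums of twisted group algebras, an idea from \cite[Section 2]{HS}. There the summands are indexed by the powers of a cocycle. Here they are indexed by the cyclic shifts of $\ell$ copies of a group, so that their number is prime to $p$.

\begin{lemma}\label{cyclic}
If $C$ is a cyclic algebra of degree $n$ over $k$, then $M_n(C)$ is a quotient of a cosemisimple Hopf algebra.
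\end{lemma}

\begin{proof}
Write $C=\bigoplus_{i=0}^{n-1}Lu^i$, where $L/k$ is cyclic with generating automorphism $\eta$, $ux=\eta(x)u$ for $x\in L$, and $u^n=b\in k^\times$. Define $C'=\bigoplus_{i=0}^{n-1}L'u'^i$ in the same way from $L'=k^n$, with $\eta$ the cyclic shift and $u'^n=b^{-1}$. Then $C'\cong M_n(k)$, so $C\otimes C'\cong M_n(C)$.

Let $M=\{x\in L_s:x^\ell=1\}$ and $M'=\{x\in L'_s:x^\ell=1\}$. These groups are isomorphic to $\mu_\ell^n$, and they span $L_s$ and $L'_s$. The $k_s$-linear extension of $\eta$ acts on them and commutes with $G$. So $G$ acts by automorphisms on $\Pi=(M\times M')\rtimes\Z_n$, trivially on $\Z_n$. For $0\leq i<n$ set
$$\phi(x,x',i)=xu^i\in C_s,\qquad \phi'(x,x',i)=x'u'^i\in C'_s.$$
These maps are $G$-equivariant and their images span $C_s$ and $C'_s$. For $g,h\in\Pi$ with last coordinates $i,j\in\{0,\ldots,n-1\}$ we have
$$\phi(g)\phi(h)=\gamma(g,h)\phi(gh),\qquad
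\phi'(g)\phi'(h)=\gamma(g,h)^{-1}\phi'(gh),$$
where $\gamma(g,h)=b$ if $i+j\geq n$ and $\gamma(g,h)=1$ otherwise. The function $\gamma$ is a normalized $G$-invariant two cocycle on $\Pi$ with values in $k^\times$.

Let $\Gamma=\Pi^\ell$, with coordinates indexed by $\Z_\ell$, and let $\theta$ be the shift $(\theta g)_i=g_{i+1}$. For $r\in\Z_\ell$ define a two cocycle on $\Gamma$ by $\alpha_r(g,h)=\gamma(g_0,h_0)\gamma(g_r,h_r)^{-1}$. Then
\begin{equation}\label{alpha}
\alpha_0=1,\qquad \alpha_{q+r}(g,h)=\alpha_q(g,h)\,\alpha_r(\theta^qg,\theta^qh).
\end{equation}
Let $X=\bigoplus_{r\in\Z_\ell}k_s^{\alpha_r}\Gamma$. It has a basis $[g,r]$ with $g\in\Gamma$ and $r\in\Z_\ell$, its product is $[g,q][h,r]=\delta_{q,r}\alpha_r(g,h)[gh,r]$, and its unit is $\sum_r[1,r]$. Define
\begin{gather*}
\Delta[g,r]=\sum_{q\in\Z_\ell}[g,q]\otimes[\theta^qg,r-q],\qquad
\epsilon[g,r]=\delta_{r,0},\\
S[g,r]=\alpha_r(g^{-1},g)\,[\theta^rg^{-1},-r].
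\end{gather*}
Both iterated coproducts of $[g,r]$ are equal to the sum of the terms $[g,q]\otimes[\theta^qg,q']\otimes[\theta^{q+q'}g,q'']$ over $q+q'+q''=r$, and $\epsilon$ is a counit. By \eqref{alpha}, $\Delta$ and $\epsilon$ are algebra maps. Also, \eqref{alpha} gives $\alpha_{-q}(\theta^qg,\theta^qh)=\alpha_q(g,h)^{-1}$, and any normalized cocycle satisfies $\alpha(g,g^{-1})=\alpha(g^{-1},g)$. Therefore
$$S[g,q]\cdot[\theta^qg,r-q]=\delta_{r,0}[1,-q],\qquad
[g,q]\cdot S[\theta^qg,r-q]=\delta_{r,0}[1,q].$$
Summing over $q$ shows that $S$ is an antipode, so $X$ is a Hopf algebra.

The formula for $\Delta$ shows that the algebra $X^*$ is the skew group algebra of $\Z_\ell$ over the algebra of functions on $\Gamma$. It is semisimple because $\ell\neq p$. The rule $\sigma[g,r]=[\sigma(g),r]$ extends to a semilinear action which respects the Hopf structure. So $X^G$ is a cosemisimple Hopf algebra over $k$. Finally,
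$$[g,r]\mapsto\delta_{r,1}\,\phi(g_0)\otimes\phi'(g_1)$$
is an equivariant algebra map from $X$ onto $(C\otimes C')_s$. Hence $X^G\mapsonto C\otimes C'$.
\end{proof}

\section{Obstructions in positive characteristic}\label{obstruction}

In this section $p>0$. We begin with forms of group algebras. For a related obstruction to reduction of structure in characteristic $p$, see \cite[Section 6]{RV}.

\begin{lemma}\label{noframe}
If a simple $k$-algebra $B$ has a frame, then its center $Z$ is separable over $k$, and the order of $[B]$ in $\Br(Z)$ is prime to $p$.
\end{lemma}

\begin{proof}
The $\F_p$-span $R$ of a frame is a finite $G$-stable ring which spans $B_s$. The radical of $R$ spans a nilpotent ideal of the semisimple algebra $B_s$, and so it is zero. Hence $R$ is a product of matrix algebras over finite fields. Then $k_s\otimes_{\F_p}R$, and also its quotient $B_s$, is a product of matrix algebras over $k_s$. So $Z/k$ is separable. Embed $Z$ in $k_s$. The image of the frame in $k_s\otimes_ZB$ is a frame over $Z$, so we may assume that $Z=k$.

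The center of $R$ is now a finite subfield $F$ of $k_s$. Thus $R\cong M_n(F)$ for some $n$, and $B_s=k_s\otimes_FR$. Take matrix units $e_{ij}$ of $R$. For $\sigma\in G$, the $\sigma(e_{ij})$ are again matrix units of $R$, and so they are conjugate to the $e_{ij}$ under $GL_n(F)$. We can therefore choose $v_\sigma\in GL_n(F)$ in \eqref{factor}. The factor set then has values in $F^\times$, a group of order prime to $p$.
\end{proof}

We turn to arbitrary semisimple Hopf algebras. The next proof starts from the known fact that on an absolutely simple module $S^2$ is implemented by an operator of nonzero trace (see \cite{L} and \cite[Section 2]{ENO}). We recall the argument, and then use the eigenvalues of this operator to bound the index.

\begin{lemma}\label{index}
Let $H$ be a semisimple Hopf algebra with $S^{2N}=\id$, where $N\geq1$, and let $\pi:H\mapsonto A$ be a central simple quotient. Let $k'$ be the splitting field of $x^N-1$ over $k$. Then the index of $k'\otimes_kA$ is prime to $p$.
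\end{lemma}

\begin{proof}
We use Sweedler's notation. Make $A$ an $H$-module by $h\cdot a=\pi(h_1)a\pi(Sh_2)$. The line $k1$ is a trivial submodule. Since $H$ is semisimple, there is a linear map $f:A\to k$ with $f(1)=1$ and $f(h\cdot a)=\epsilon(h)f(a)$. The reduced trace form is nondegenerate, so $f(a)=\Trd(ua)$ for some $u\in A$. The two properties of $f$ become
$$\Trd(u)=1,\qquad \pi(Sh_2)\,u\,\pi(h_1)=\epsilon(h)u.$$
The second one gives
$$\pi(S^2h)\,u=\pi(S^2h_3)\pi(Sh_2)\,u\,\pi(h_1)
=\pi\bigl(S(h_2\,Sh_3)\bigr)\,u\,\pi(h_1)=u\,\pi(h).$$
So $Au=uA$ is a nonzero two sided ideal, and $u$ is invertible. Since $S^{2N}=\id$, the element $u^N$ commutes with $\pi(H)=A$, and so lies in $k^\times$.

Let $\lambda_1,\ldots,\lambda_t\in\overline{k}$ be the distinct roots of the reduced characteristic polynomial of $u$, with multiplicities $n_1,\ldots,n_t$. All the $\lambda_i$ have the same nonzero $N$-th power, so $\lambda_i/\lambda_1\in k'$. Now
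$$1=\Trd(u)=\lambda_1\sum_i n_i\,(\lambda_i/\lambda_1).$$
This equation shows that $\lambda_1$, and hence every $\lambda_i$, lies in $k'$. It also shows that some $n_j$ is prime to $p$. The projection onto the generalized $\lambda_j$-eigenspace is a polynomial in $u$ with coefficients in $k'$. It is thus an idempotent of $k'\otimes_kA$ whose rank over $\overline{k}$ is $n_j$. The index of a central simple algebra divides the rank of each of its idempotents, so the index of $k'\otimes_kA$ divides $n_j$.
\end{proof}

\begin{remark}
If $S^2=\id$, then $u$ is a scalar of reduced trace $1$, and we recover Larson's result \cite{L} that $p$ does not divide the degree of $A$. So $M_p(k)$ is not a quotient of a semisimple cocommutative Hopf algebra, and Brauer equivalence cannot be removed from Theorem \ref{ssth}(a).
\end{remark}

\section{Proofs of Theorems \ref{mainth}, \ref{ssth} and \ref{allth}}\label{main}

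We need one more observation, which is immediate from Jacobson's construction of restricted enveloping algebras \cite[Section V.7]{J}.

\begin{lemma}\label{restricted}
If $p>0$, then any $k$-algebra $A$ is a quotient of a cocommutative Hopf algebra of dimension $p^{\dim A}$.
\end{lemma}

\begin{proof}
The commutator and the $p$-th power make $A$ a restricted Lie algebra. Its restricted enveloping algebra $u(A)$ is a cocommutative Hopf algebra of dimension $p^{\dim A}$. By the universal property, the identity map of $A$ extends to an algebra map $u(A)\mapsonto A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainth}]
The statement about $\Z_m\wr S_n$ follows from Corollary \ref{wreath} and Lemma \ref{frame}. If $p=0$, it applies to every $A$ and gives a semisimple cocommutative Hopf algebra of dimension $m^nn!$. If $p>0$, the first sentence of the theorem follows from Lemma \ref{restricted}.
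\end{proof}

\begin{proof}[Proof of Theorem \ref{ssth}]
(a) If $m=1$, take the Hopf algebra $k$. Otherwise apply Lemma \ref{heisenberg} to the division algebra in $[A]$, which has degree $d$, and then apply Lemma \ref{frame}. The resulting form of a group algebra is semisimple because $p\nmid m^{2d-1}$.

(b) By Radford \cite{R}, the antipode of a finite dimensional Hopf algebra $H$ has finite order, and $S^4=\id$ if $H$ and $H^*$ are both unimodular. Choose $N$ with $S^{2N}=\id$. By Lemma \ref{index}, the order of $[A]$ becomes prime to $p$ over the cyclotomic extension $k'$. In other words, $k'$ splits the $p$-primary part of $[A]$. It remains to see that in each of the three cases we can take $k'=k$. This is clear if $k\supseteq\overline{\F}_p$. If $S^4=\id$, take $N=2$. If $H$ is cosemisimple, then $H$ and $H^*$ are semisimple, hence unimodular, and so $S^4=\id$.

(c) For $p=0$ this is contained in (a). For $p>0$ write $[A]=[A_1]+[A_2]$, where the order of $[A_1]$ is prime to $p$ and the order of $[A_2]$ is a power of $p$. By (a), the class $[A_1]$ contains a quotient of a cosemisimple Hopf algebra $H_1$. By Albert's theorem, every Brauer class of $p$-power order in characteristic $p$ contains a cyclic algebra (see \cite[Section 9.1]{GS}). So by Lemma \ref{cyclic}, the class $[A_2]$ contains a quotient of a cosemisimple Hopf algebra $H_2$. Then $[A]$ contains a quotient of $H_1\otimes H_2$. This Hopf algebra is cosemisimple, since $H_1^*$ is separable and $H_2^*$ is semisimple.
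\end{proof}

\begin{remark}\label{example}
Let $k=\F_p(x,y)$, and let $A$ be the cyclic algebra of degree $p$ with generators $t,u$ and relations
$$t^p-t=x,\qquad u^p=y,\qquad ut=(t+1)u.$$
Every nonzero norm from $\overline{\F}_p(t,y)$ to $\overline{\F}_p(x,y)$ has $y$-adic valuation divisible by $p$. So $y$ is not a norm, and no cyclotomic extension of $k$ splits $A$. By Theorem \ref{ssth}(b), no algebra in $[A]$ is a quotient of a semisimple Hopf algebra. In particular, the semisimplicity assertion for cyclic algebras in \cite[Theorem 1.1]{HS} requires a hypothesis on the characteristic, such as the one which appears in \cite[Theorem 1.2]{HS}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{allth}]
Let $J$ be the radical of $A$. Suppose that each simple quotient of $A$ has separable center and exponent not divisible by $p$, which is automatic if $p=0$. By Corollary \ref{wreath}, each of these quotients has a frame over its center. By Lemma \ref{product}, the separable algebra $A/J$ has a frame. If $p>0$, then $A$ has a frame by Lemma \ref{radical}. Together with Lemma \ref{frame}, this proves the ``if'' statements in (a) and (b).

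If $p=0$ and $H$ is cocommutative, then $H^*$ is reduced by Cartier's theorem, so $H$ is a form of a group algebra. Hence $H$ and all its quotients are semisimple, which completes (a). The first sentence of (b) is Lemma \ref{restricted}. The ``only if'' statement in (b) follows by applying Lemmas \ref{frame} and \ref{noframe} to the simple quotients of $A$.
\end{proof}

\end{document}
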